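\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathbf g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that asymptotically flat\\ Einstein-Maxwell fields are inheriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the inheritance theorem of Chru\'sciel, Nguyen, Tod and Vasy from one ordinary differential inequality. We also remove their assumption that the duality rotation proceeds at a constant rate.
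\end{abstract}

\tableofcontents

\section{Introduction}

A Killing vector of an Einstein-Maxwell space-time preserves the energy-momentum tensor. It need not preserve the Maxwell field, which may undergo a duality rotation along the orbits. If there is no such rotation, the field is said to \emph{inherit} the symmetry. Tod~\cite{Tod1} asked whether an asymptotically flat solution can fail to inherit stationarity. Chru\'sciel, Nguyen, Tod and Vasy~\cite{CNTV} showed that it cannot when the rate of rotation is constant. Constancy is automatic for non-null fields, and the remaining case was left open in \cite[Section~3.2]{CNTV}.

The difficulty is to show that a decaying solution of a Helmholtz-type system with long-range coefficients vanishes near infinity. Results of this kind go back to Rellich~\cite{Rellich} and Kato~\cite{Kato}; see \cite{IU} for magnetic potentials and \cite{IS} for manifolds. The usual proofs conjugate the equation by a family of weights with a large parameter. The stationary case is handled in this way in~\cite{CNTV}, following the scheme of~\cite{FH}: commutator estimates in the scattering calculus give super-polynomial and then super-exponential decay, and a semiclassical Carleman estimate gives vanishing. For static metrics, \cite{CNTV} contains a second proof. It constructs a distance function by comparison geometry and extracts two-sided polynomial bounds from a frequency function of Almgren type~\cite{Almgren,GL}.

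We treat both cases at once, using three applications of the divergence theorem and an inequality for the logarithmic derivative of the $L^2$ norm on coordinate spheres. A non-zero rate of rotation contributes a term $c/r$ to this inequality, while every error is integrable in $r$, and this is the whole proof. No large parameter or auxiliary distance function is needed. Two derivatives of the metric suffice in the fall-off conditions, and finiteness of the energy need not be assumed.

The static proof of \cite[Section~4]{CNTV} is the closest earlier argument, and we owe to it the idea of combining a frequency function with the Rellich identity. Our functional $G$ is a version of Kato's, and systems of ODEs for spherical integrals are studied in~\cite{RT}. Logarithmic convexity as a tool for uniqueness comes from~\cite{AN}, and the conformal change which turns a coordinate radius into a distance function comes from~\cite{AKS}. What we contribute is the short route through these ingredients, together with the treatment of non-constant rates.

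Section~\ref{sSol} fixes the setting and Section~\ref{sEq} derives the equations. The theorem of~\cite{CNTV} is proved in Section~\ref{sConst}, as Theorem~\ref{Tconst}. Section~\ref{sVar}, which is not needed for that proof, excludes non-constant rates.

\section{Non-inheriting solutions}\label{sSol}

All fields are smooth. Let $M$ be a connected orientable three-manifold, and consider on $\R\times M$ the stationary metric
\begin{equation}\label{metric}
 \fg=-V^2(dt+\theta)^2+g\,,\qquad K=\partial_t\,,
\end{equation}
where the function $V>0$, the one-form $\theta$ and the Riemannian metric $g$ are defined on $M$. We call $\fg$ \emph{asymptotically flat} if $M$ contains an end $\Mext=\{x\in\R^3: r:=|x|\ge R\}$ on which
\begin{equation}\label{AF}
 g_{ij}-\delta_{ij}\,,\ \ V-1\,,\ \ \theta_i\ =\ O_2(r^{-\delta})
\end{equation}
for some $\delta>0$. Here $f=O_k(r^{-\delta})$ means that $\partial^\alpha f=O(r^{-\delta-|\alpha|})$ for $|\alpha|\le k$. We may take $\delta\le1$ and $R\ge1$. Nothing is assumed about the rest of $M$.

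Let $F$ be a real two-form with dual $F^\star$, and set $\cF=F+\ii F^\star$. The Maxwell and Einstein equations read
\begin{equation}\label{EM}
 d\cF=0\,,\qquad
 \Ric_{\mu\nu}=\operatorname{Re}\big(\cF_{\mu\alpha}\bar{\cF}_\nu{}^\alpha\big)\,.
\end{equation}
Since $K$ preserves $\Ric$, it can change $\cF$ only by a phase~\cite{Tod1}. As in \cite{Tod1,CNTV} we therefore study solutions with
\begin{equation}\label{rot}
 \cL_KF=-aF^\star\,,\qquad\text{equivalently}\qquad \cL_K\cF=\ii a\cF\,,
\end{equation}
where $a$ is a real constant or, more generally, a smooth real function on $\R\times M$. A solution is \emph{non-inheriting} if $aF\not\equiv0$. Without asymptotic flatness such solutions exist, including plane waves with non-constant $a$; see \cite[Section~2]{CNTV} and the references there.

\section{The equations}\label{sEq}

\subsection{Reduction to three dimensions}

We recall the reduction of \cite{Tod2,CNTV}, allowing $a$ to vary. Let $Z=\iota_K\cF$, and let $\zeta$ be its pull-back to $\{t=0\}\cong M$. The identity $\cF=\ii\cF^\star$ and \eqref{rot} give
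\begin{equation}\label{FZ}
 \cF=(dt+\theta)\wedge Z+\ii V^{-1}{*Z}\,,\qquad
 Z=\exp\Big(\ii\int_0^t a\,dt'\Big)\zeta\,,
\end{equation}
where $*$ is the Hodge star of $g$ for a suitable orientation of $M$. Thus $F$ vanishes at $(t,x)$ exactly when $\zeta(x)=0$. Cartan's formula yields $dZ=\ii a\cF$. Pulling back this equation and $d\cF=0$ to $\{t=0\}$, and writing $d_a=d-\ii a\,\theta\wedge{}$, we find
\begin{equation}\label{first}
 d_a\zeta=-aV^{-1}{*\zeta}\,,\qquad
 d_a(V^{-1}{*\zeta})=\ii\,d\theta\wedge\zeta\,.
\end{equation}
If the Einstein equations hold, then \eqref{AF} implies
\begin{equation}\label{decay}
 |\zeta|^2_g=\Ric(K,K)=O(r^{-2-\delta})\,.
\end{equation}

We shall quote the classical local unique continuation theorem~\cite{Aronszajn}: if a smooth vector-valued function $v$ on a connected open subset of $\R^n$ satisfies $|g^{ij}\partial_i\partial_jv|\le C(|v|+|\partial v|)$ locally, with $g^{ij}$ smooth and positive definite, and if $v$ vanishes on a non-empty open set, then $v\equiv0$.

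\begin{lemma}\label{Luc}
If $\zeta$ vanishes on a non-empty open subset of $M$, then $F\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{first}, $d\zeta$ and $d{*\zeta}$ are linear in $\zeta$ with smooth coefficients. So the Hodge Laplacian of $\zeta$ is linear in $\zeta$ and $\partial\zeta$, and the theorem just quoted applies in every connected chart.
\end{proof}

\subsection{The asymptotic region}\label{ssAs}

Suppose now that $a$ is constant, and put
\[
 \eps=\eps(r):=r^{-1-\delta}\,.
\]
On one-forms, the operator $V^{-1}*$ is unchanged when $(g,V)$ is replaced by $(\Omega^2g,\Omega V)$, and hence so is \eqref{first}. We make this replacement on $\Mext$ with $\Omega=|dr|_g=1+O_2(r^{-\delta})$, which preserves \eqref{AF}. The Christoffel symbols are $O(\eps)$, so the new metric, still denoted by $g$, satisfies
\begin{equation}\label{hess}
 |dr|=1\,,\qquad \nabla^2r=\frac1r\,(g-dr^2)+O(\eps)\,.
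\end{equation}

When acting on $\zeta$ and its derivatives, let $\nabla$ denote the Levi-Civita connection minus $\ii a\theta$. This connection preserves the Hermitian product. Its curvature consists of the Riemann tensor and $-\ii a\,d\theta$, and is therefore $O(\eps)$. Equations \eqref{first} become
\[
 \epsilon_i{}^{jk}\nabla_j\zeta_k=-aV^{-1}\zeta_i\,,\qquad
 \nabla^j\zeta_j=b^j\zeta_j\,,
\]
with $b:=d\log V+\ii V{*d\theta}=O_1(r^{-1-\delta})$. Taking the curl of the first equation and inserting the second, we obtain
\[
 \nabla^j\nabla_j\zeta_i+a^2V^{-2}\zeta_i
 =\nabla_i(b^j\zeta_j)+[\nabla^j,\nabla_i]\zeta_j+a\,\epsilon_i{}^{jk}\partial_j(V^{-1})\,\zeta_k\,.
\]
Hence $u=\zeta$ and $q=a^2V^{-2}$ satisfy
\begin{equation}\label{helm}
 |\nabla^j\nabla_ju+qu|\le C\eps\,(|u|+|\nabla u|)\,,\qquad dq=O(\eps)\,.
\end{equation}

\section{Constant case}\label{sConst}

The following statement contains Theorems~4.1 and~5.1 of~\cite{CNTV}.

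\begin{theorem}\label{Tconst}
Let $\fg$ be asymptotically flat, and let $F$ solve the Maxwell equations and \eqref{rot} with a constant $a\ne0$. If the Einstein equations hold, or if $\zeta\in L^2(\Mext)$, then $F\equiv0$.
\end{theorem}

We deduce it from a result of Rellich type.

\begin{proposition}\label{Prop}
Let $g$ be a metric on the $n$-manifold $[R,\infty)_r\times\Sigma$, with $\Sigma$ closed, which satisfies \eqref{hess} for some $\delta\in(0,1]$. Let $u$ be a section of a Hermitian bundle carrying a metric connection with curvature $O(\eps)$. Suppose that \eqref{helm} holds for a real function $q$ with a positive limit at infinity, and that
\begin{equation}\label{int}
 \int r^{\eta-1}|u|^2\,dv_g<\infty\qquad\text{for some }\eta\in(0,1]\,.
\end{equation}
Then $u=0$ for all large $r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tconst}]
By Section~\ref{ssAs}, the proposition applies to $u=\zeta$, with $q\to a^2>0$. Condition \eqref{int} holds with $\eta=\delta/2$ in the first case, by \eqref{decay}, and with $\eta=1$ in the second. So $\zeta$ vanishes near infinity, and Lemma~\ref{Luc} gives $F\equiv0$.
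\end{proof}

The idea behind Proposition~\ref{Prop} is as follows. Let $h(r)$ be the mean of $|u|^2$ over the sphere of radius $r$. Up to integrable errors, we will find that
\[
 (\log h)''\ge\frac cr\int_r^{r+1}\frac{h(s)}{h(r)}\,ds\,.
\]
So $\log h$ is convex, and $h$ loses at most a fixed factor over a unit interval. But then $(\log h)''\ge c'/r$, which forces $h$ to grow.

\subsection{Preliminaries about spherical integrals}

After increasing $R$ we may assume that $R\ge1$ and that $q$ lies between two positive constants. The letters $c$ and $C$ denote positive constants independent of $r$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and set $\nu=\nabla r$, $u_r=\nabla_\nu u$ and $S_r=\{r\}\times\Sigma$. Define
\begin{gather*}
 H=\int_{S_r}|u|^2\,,\qquad D=\int_{S_r}\langle u,u_r\rangle\,,\qquad Q=\int_{S_r}q|u|^2\,,\\
 P=\int_{S_r}|u_r|^2\,,\qquad T=\int_{S_r}\big(|\nabla u|^2-|u_r|^2\big)\,,
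\end{gather*}
and
\[
 E=P+T+Q\,,\qquad G=P-T+Q+\frac{n-1}{r}D\,.
\]
Then $T\ge0$, $D^2\le HP$, and $H+|D|+|G|\le CE$.

\begin{lemma}\label{Lode}
We have
\begin{align}
 H'&=2D+\frac{n-1}{r}H+O(\eps H)\,,\label{H}\\
 D'&=P+T-Q+O(\eps\sqrt{HE})\,,\label{D}\\
 G'&=\frac2r\,T+O(\eps E)\,.\label{G}
\end{align}
\end{lemma}

\begin{proof}
Since $|dr|=1$, the divergence theorem gives
\[
 \frac{d}{dr}\int_{S_r}g(X,\nu)=\int_{S_r}\dv X
\]
for any vector field $X$. By \eqref{hess}, $\dv\nu=(n-1)/r+O(\eps)$. The choice $X=|u|^2\nu$ yields \eqref{H}. The choice $X_i=\langle u,\nabla_iu\rangle$, together with \eqref{helm}, yields \eqref{D}. Finally, for
\[
 X_i=2\langle u_r,\nabla_iu\rangle-(|\nabla u|^2-q|u|^2)\,\nu_i
\]
the Leibniz rule gives the Rellich identity
\begin{align*}
 \dv X={}&2\,\nabla^i\nabla^jr\,\langle\nabla_iu,\nabla_ju\rangle-(|\nabla u|^2-q|u|^2)\dv\nu\\
 &+2\langle u_r,\nabla^j\nabla_ju+qu\rangle+\nu(q)|u|^2+2\nu^j\langle[\nabla_i,\nabla_j]u,\nabla^iu\rangle\,.
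\end{align*}
The second line integrates to $O(\eps E)$, so that
\[
 (P-T+Q)'=\frac2r\,T-\frac{n-1}{r}(P+T-Q)+O(\eps E)\,.
\]
Adding the derivative of $(n-1)D/r$, and using \eqref{D} and $r^{-2}\le\eps$, we obtain \eqref{G}.
\end{proof}

\begin{lemma}\label{Lsign}
There is an $R_1$ such that, for $r\ge R_1$,
\begin{equation}\label{sign}
 -G(r)\ge\frac cr\int_r^{r+1}H(s)\,ds\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{D} we have $D'\ge\frac12E-CH$. Multiply by $\chi^2$, where $\chi\in C_c^\infty(R,\infty)$, integrate by parts and use $|D|\le\sqrt{HE}$. This gives
\[
 \int\chi^2E\,dr\le C\int(\chi^2+\chi'^2)H\,dr\,.
\]
Take for $\chi$ the function $r^{(\eta-1)/2}$ times cut-offs with uniformly bounded derivatives. Then \eqref{int} shows that $r^{\eta-1}E$ is integrable. So is $r^{\eta-1}|G|$, and therefore $r^\eta G\to0$ along some sequence $r\to\infty$. On the other hand, \eqref{G} gives, for large $r$,
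\[
 (r^\eta G)'=r^{\eta-1}\big(\eta(P+Q)+(2-\eta)T+O(r^{-\delta}E)\big)\ge\frac\eta2\,r^{\eta-1}E\,.
\]
Integrating out to infinity along that sequence, we find
\[
 -r^\eta G(r)\ge\frac\eta2\int_r^\infty s^{\eta-1}E\,ds\ge c\,r^{\eta-1}\int_r^{r+1}H\,ds\,.\qedhere
\]
\end{proof}

\subsection{Vanishing near infinity}

\begin{proof}[Proof of Proposition~\ref{Prop}]
Suppose that $H(r_0)>0$ for some $r_0\ge R_1$, and let $[r_0,r_1)$ be the maximal interval on which $H>0$. There we set
\[
 N=\frac DH\,,\qquad
 Y=\frac{P+T-Q}{H}-2N^2-\frac{n-1}{r}N\,.
\]
The definition of $G$, the inequality $D^2\le HP$ and \eqref{sign} give
\[
 Y=2\Big(\frac PH-N^2\Big)-\frac GH\ \ge\ -\frac GH\ \ge\ 0\,.
\]
Moreover $E/H\le Y+C(1+N^2)$, because $E=(P+T-Q)+2Q$ and $Q\le CH$. Hence, by \eqref{H} and \eqref{D},
\[
 N'\ge Y-C\eps\big(\sqrt{E/H}+|N|\big)\ge\tfrac12Y-C\eps\sqrt{1+N^2}\,,
\]
where we used $C\eps\sqrt Y\le\frac12Y+\frac12C^2\eps^2$. With \eqref{sign} this yields the key inequality
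\begin{equation}\label{key}
 N'(r)\ge\frac cr\int_r^{r+1}\frac{H(s)}{H(r)}\,ds-C\eps\sqrt{1+N^2}\,.
\end{equation}

First discard the integral. Then $(\operatorname{arsinh}N)'\ge-C\eps$, and $\eps$ is integrable. So $N$ is bounded below on $[r_0,r_1)$ and has a limit in $(-\infty,+\infty]$ as $r\to r_1$. By \eqref{H},
\[
 (\log H)'=2N+O(1/r)\ge-C_1
\]
for some $C_1>0$. Thus $H$ cannot reach zero at a finite radius, so $r_1=\infty$, and the integral in \eqref{key} is at least $e^{-C_1}$.

If $N\to+\infty$, then $H$ is eventually increasing, contrary to \eqref{int}. So $N$ is bounded, and \eqref{key} gives
\[
 N'\ge\frac{c\,e^{-C_1}}{r}-\frac{C}{r^{1+\delta}}\,,
\]
which is impossible for a bounded function. Therefore $H\equiv0$ on $[R_1,\infty)$.
\end{proof}

\begin{remark}
The metric has the form \eqref{metric} near every point at which $K$ is timelike, and Lemma~\ref{Luc} is local. So in any space-time containing an end $\R\times\Mext$ as in Theorem~\ref{Tconst}, the field $F$ vanishes on the whole component of $\{\fg(K,K)<0\}$ which contains the end. Horizons, boundaries and further ends play no role. As in~\cite{CNTV}, the argument does not enter ergoregions.
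\end{remark}

\begin{remark}
Theorem~\ref{Tconst} also holds on the conic ends of \cite[Remark~5.2]{CNTV}, where the Euclidean metric in \eqref{AF} is replaced by a cone $dr^2+r^2g_\Sigma$. Indeed, the cone satisfies \eqref{hess} exactly, and its curvature is $O(r^{-2})=O(\eps)$. The bound \eqref{decay} persists because
\[
 \Ric(K,K)=V\nabla^i\nabla_iV+\tfrac14V^4(d\theta)_{ij}(d\theta)^{ij}\,.
\]
Section~5 of~\cite{CNTV} also discusses operators whose long-range first-order terms have matrix coefficients. Such terms do not occur in \eqref{helm}, and we do not treat them.
\end{remark}

\section{Non-constant case}\label{sVar}

We now allow $a$ to be any smooth function. Tod~\cite{Tod1} showed that a non-constant $a$ requires a null field with twist-free rays, and gave heuristic reasons why this should conflict with asymptotic flatness. We prove that it does, by showing that the field along such a ray decays too slowly.

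\begin{theorem}\label{Tvar}
Let $(\fg,F)$ be an asymptotically flat solution of \eqref{EM} which satisfies \eqref{rot} with $a\in C^\infty(\R\times M)$. Then $\cL_KF=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{Tconst}, it suffices to reach a contradiction when $F\not\equiv0$ and $a$ is not constant. The set $\{F\ne0\}$ is then dense, by Lemma~\ref{Luc}. In this proof $\nabla$ is the Levi-Civita connection of $\fg$, and $k=\nabla a$.

\smallskip\noindent\emph{The rays.}
The exterior derivative of \eqref{rot} gives $da\wedge\cF=0$, and by self-duality $\iota_k\cF=0$. Contracting the first equation with $k$ gives $\fg(k,k)\cF=0$, so $\fg(k,k)=0$ everywhere. As $k$ is a gradient, $\nabla_kk=0$. On the set $\{k\ne0\}$ we have $Ka\ne0$, since $K$ is timelike, and contracting with $K$ instead gives $\cF=(Ka)^{-1}da\wedge Z$, where $Z(k)=0$. On this set, \eqref{EM} and the contracted Bianchi identity therefore yield
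\begin{equation}\label{dust}
 \Ric=\Phi\,da\otimes da\,,\qquad \Phi:=\frac{|\zeta|_g^2}{(Ka)^2}\,,\qquad \dv(\Phi k)=0\,.
\end{equation}

\smallskip\noindent\emph{Rays occur arbitrarily far out.}
By Sard's theorem, $a$ has a non-empty regular level set. This is a closed subset of $\R\times M$ and a null hypersurface, so it is locally a graph $t=\phi(x)$ with $|d\phi+\theta|_g=V^{-1}$. The slope is thus bounded over any compact path in $M$. Consequently every such path starting below a point of the level set lifts to it, and the level set projects onto $M$. By density, there are points $p$ with $r(p)$ arbitrarily large at which $k\ne0$ and $F\ne0$.

\smallskip\noindent\emph{A ray escapes.}
Fix such a point $p$, and let $\gamma(s)=(t(s),x(s))$ be the integral curve of $k$ with $\gamma(0)=p$. Replacing $k$ by $-k$ if necessary, we may assume that $\dot r(0)\ge0$. The curve is a null geodesic, so $\kappa=\fg(\dot\gamma,K)$ is a non-zero constant. By \eqref{AF}, both $\dot t^2$ and $|\dot x|^2$ equal $\kappa^2(1+O(r^{-\delta}))$. The geodesic equation then gives
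\[
 \frac{d^2}{ds^2}\,r^2=2|\dot x|^2+2x\cdot\ddot x=\kappa^2\big(2+O(r^{-\delta})\big)\ge\kappa^2
\]
as long as $r\ge r(p)$, provided $r(p)$ was chosen large enough. So $\gamma$ stays in this region, exists for all $s\ge0$, and satisfies $r^2\ge\kappa^2s^2/2$.

\smallskip\noindent\emph{The field along the ray.}
Let $\vartheta=\dv k$. Since $k$ is twist-free and $\Ric(k,k)=0$, the Raychaudhuri equation \cite[Section~9.2]{Wald} gives $\dot\vartheta\le-\frac12\vartheta^2$. This says that $w=\exp(\frac12\int_0^s\vartheta)$ is concave, whence $w\le1+Cs$. By \eqref{dust}, $\Phi w^2$ is a positive constant along $\gamma$. Thus
\[
 |\zeta|_g^2=\kappa^2\Phi\ge c\,(1+s)^{-2}\,,
\]
whereas \eqref{decay} gives $|\zeta|_g^2=O(s^{-2-\delta})$. This is the desired contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

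\bibitem{Almgren} F.~J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, in: Minimal submanifolds and geodesics, North-Holland, 1979, 1--6.

\bibitem{Aronszajn} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{AKS} N.~Aronszajn, A.~Krzywicki and J.~Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{CNTV} P.~T. Chru\'sciel, L.~Nguyen, P.~Tod and A.~Vasy, \emph{Asymptotically flat Einstein-Maxwell fields are inheriting}, Comm. Anal. Geom. \textbf{29} (2021), 579--627. Numbering as in arXiv:1802.09915.

\bibitem{FH} R.~Froese and I.~Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

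\bibitem{GL} N.~Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{IU} T.~Ikebe and J.~Uchiyama, \emph{On the asymptotic behavior of eigenfunctions of second-order elliptic operators}, J. Math. Kyoto Univ. \textbf{11} (1971), 425--448.

\bibitem{IS} K.~Ito and E.~Skibsted, \emph{Absence of embedded eigenvalues for Riemannian Laplacians}, Adv. Math. \textbf{248} (2013), 945--962.

\bibitem{Kato} T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{Rellich} F.~Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein. \textbf{53} (1943), 57--65.

\bibitem{RT} I.~Rodnianski and T.~Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015), 1--95.

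\bibitem{Tod1} P.~Tod, \emph{Conditions for nonexistence of static or stationary, Einstein-Maxwell, non-inheriting black-holes}, Gen. Rel. Grav. \textbf{39} (2007), arXiv:gr-qc/0611035.

\bibitem{Tod2} P.~Tod, \emph{Analyticity of strictly static and strictly stationary, inheriting and non-inheriting Einstein-Maxwell solutions}, Gen. Rel. Grav. \textbf{39} (2007), arXiv:0704.2508.

\bibitem{Wald} R.~M. Wald, \emph{General Relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
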